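\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\Lh}{\widehat L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
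\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\sffamily Dense type is monotonicity of the adjoint also for nonlinear
operators, and it is automatic only on reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bauschke, Borwein, Wang and Yao proved that a maximally monotone linear
relation is of type (D), (NI) or (FP) exactly when its adjoint is monotone.
We remove linearity from this theorem in every Banach space $X$, with the
$\eps$-coderivative in the role of the adjoint. For linear relations we make the
theorem quantitative: the defects in the three properties all equal the number of
negative squares of the adjoint, and the largest value of this number is
$\dim X^{**}/X$. Hence every nonreflexive space carries an operator that is not of
type (D), which answers a question of Borwein. We also show that
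Rockafellar's sum theorem, and the convexity of the closed domain and of the closed
range, fail in every nonreflexive space.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}\\
Primary 47H05, 47A06; Secondary 46B10, 49J53

\noindent{\bfseries Keywords:}
Adjoint, coderivative, linear relation, maximally monotone operator,
negative squares, operators of type (D), reflexivity, sum theorem.

\section{Introduction}

In what follows, $X$ is a real Banach space, regarded as a subspace of its bidual
$X^{**}$, and $\scal{\cdot}{\cdot}$ denotes the duality pairings. An operator
$A\colon X\To X^*$ has graph $\gra A$, domain $\dom A$ and range $\ran A$. A pair
$(x^{**},x^*)\in X^{**}\times X^*$ is \emph{monotonically related} to a set
$G\subseteq X^{**}\times X^*$ if $\scal{x^{**}-y^{**}}{x^*-y^*}\ge0$ for all
$(y^{**},y^*)\in G$, and $G$ is \emph{monotone} if all of its points have this property.
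The operator $A$ is \emph{maximally monotone} if $\gra A$ is maximal among the
monotone subsets of $X\times X^*$. We shall be concerned with the following classes;
see \cite{Go1,SiNI,FP,SiBook}.

\begin{definition}\label{d:types}
Suppose that $A\colon X\To X^*$ is maximally monotone.
\begin{enumerate}
\item $A$ is of \emph{type (D)} if each point of $X^{**}\times X^*$ that is
monotonically related to $\gra A$ is the weak*$\times$strong limit of a bounded net
in $\gra A$.
\item $A$ is of \emph{type (NI)} if
$\inf_{(a,a^*)\in\gra A}\scal{x^{**}-a}{x^*-a^*}\le0$ for all
$(x^{**},x^*)\in X^{**}\times X^*$.
\item A point $(x,x^*)\in (X\times X^*)\smallsetminus\gra A$ \emph{violates (FP)} if
it is monotonically related to $\gra A\cap(X\times U)$ for some open convex set
$U\ni x^*$ that meets $\ran A$. If there is no such point, $A$ is of \emph{type (FP)}.
\item $A$ is of \emph{type (FPV)} if no point
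$(x,x^*)\in(X\times X^*)\smallsetminus\gra A$ is monotonically related to
$\gra A\cap(U\times X^*)$ for an open convex set $U\ni x$ that meets $\dom A$.
\end{enumerate}
\end{definition}

When $\gra A$ is a linear subspace, $A$ is called a \emph{linear relation}. Its
\emph{adjoint} is then given by
\[
\gra A^*=\big\{(x^{**},x^*)\in X^{**}\times X^*\mid
\scal{a}{x^*}=\scal{x^{**}}{a^*}\ \ \forall(a,a^*)\in\gra A\big\}.
\]
Bauschke, Borwein, Wang and Yao \cite[Theorem~3.1]{BBWY1} showed that, for a maximally
monotone linear relation, each of (D), (NI) and (FP) is equivalent to monotonicity
of $A^*$. The continuous case had been treated in \cite{BB}. The same authors later
proved that the three types agree for all maximally monotone operators \cite{BBWY2}.
They also proved that a closed monotone linear relation with monotone adjoint is
maximal \cite{BBWY3}, which extends the Br\'ezis--Browder theorem \cite{BrBr}; see also
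Simons \cite{SiDens,SiFaces}. In this paper we take up three questions that these
results leave open.

First: \emph{does the criterion in terms of the adjoint survive without linearity?}
Coderivative criteria for maximal monotonicity are known in Hilbert space
\cite{PR,CLMN}, where type (D) is automatic. Theorem~\ref{t:nonlinear} gives an
affirmative answer in every Banach space.

Second: \emph{how badly can the equivalent conditions fail, and on which spaces?}
Borwein \cite{Bor} asked whether there is a nonreflexive space on which all maximally
monotone operators are of type (D). This was ruled out for spaces containing $c_0$,
$\ell^1$, the James space or its dual \cite{BuSv,BBWY4}, and a negative answer in
general was suggested in \cite{BBWY4,BY}. Theorem~\ref{t:index} shows that, for linear
relations, the four conditions fail by the same number of dimensions, and that the
sharp bound for this number is $\dim X^{**}/X$. In particular, Borwein's question has a
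negative answer.

Third: \emph{on which spaces is the dual property (FPV), or Rockafellar's sum theorem,
automatic?} Yang \cite{Yang} recently disproved the sum conjecture on every space having
$c_0$ or $\ell^1$ as a subspace or quotient. He deduced that the sum theorem
characterizes reflexivity among Banach lattices and among spaces with an unconditional
basis. Bo\c{t} \cite{Bot} simplified the example on $c_0$ and showed that the closure of
its domain is not convex. Theorem~\ref{t:reflexive} gives the characterization among
all Banach spaces.

Our notation follows the approach of Simons \cite{SiFaces}. Put $Z=X\times X^*$ and
$\Zt=X^{**}\times X^*\supseteq Z$. For $z=(x^{**},x^*)$ and $w=(y^{**},y^*)$ in $\Zt$, set
\begin{gather*}
\|z\|=\sqrt{\|x^{**}\|^2+\|x^*\|^2},\qquad
[z,w]=\scal{x^{**}}{y^*}+\scal{y^{**}}{x^*},\\
q(z)=\tfrac12[z,z]=\scal{x^{**}}{x^*},\qquad r(z)=q(z)+\tfrac12\|z\|^2.
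\end{gather*}
The map $z\mapsto[z,\cdot\,]$ identifies $\Zt$ isometrically with $Z^*$. Since
$|[z,w]|\le\|z\|\,\|w\|$, we have
\begin{equation}\label{e:qr}
q(z-w)=q(z)-[z,w]+q(w)\le r(z)+r(w).
\end{equation}
For $S\subseteq\Zt$, let $S^\perp=\{z\in\Zt\mid[z,s]=0\ \forall s\in S\}$, and let
$\ind S$ be the supremum of $\dim E$ over all finite-dimensional subspaces $E$ with
$E\smallsetminus\{0\}\subseteq S$. All dimensions are taken in $\{0,1,\dots,\infty\}$,
and $\NN=\{1,2,\dots\}$. Given $A$, we write
\[
Q(z)=\inf_{\ba\in\gra A}q(z-\ba)\qquad(z\in\Zt),
\]
so that (NI) reads $Q\le0$. For $\ba\in\gra A$ and $\eps\ge0$, the set of
\emph{$\eps$-normals} and the \emph{$\eps$-coderivative} \cite[Chapter~1]{Mor} are
\begin{align*}
\cN_\eps(\ba)&=\Big\{z\in\Zt\ \Big|\ \limsup_{\gra A\ni\bb\to\ba,\ \bb\neq\ba}
\frac{[z,\bb-\ba]}{\|\bb-\ba\|}\le\eps\Big\},\\
\gra D^*_\eps A(\ba)&=\{(x^{**},x^*)\mid(-x^{**},x^*)\in\cN_\eps(\ba)\}.
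\end{align*}
If $A$ is a linear relation with graph $L$, then $(x^{**},x^*)\in\gra A^*$ if and only if
$(-x^{**},x^*)\in L^\perp$. By the Hahn--Banach theorem, $\gra D_\eps^*A(\ba)$ is then
the sum of $\gra A^*$ and the closed ball of radius $\eps$. The \emph{number of negative
squares} of $A^*$ is
\[
\kappa(A)=\ind\{z\in\gra A^*\mid q(z)<0\}=\ind\{z\in L^\perp\mid q(z)>0\}.
\]
Thus $A^*$ is monotone if and only if $\kappa(A)=0$. Finally, $\Lh$ denotes the set of
all weak*$\times$strong limits in $\Zt$ of bounded nets in $L$.

Section~\ref{s:aux} contains the facts we quote and the lemmas we need. The three
theorems are stated and proved in Section~\ref{s:main}.

\section{Auxiliary results}\label{s:aux}

\begin{fact}[Simons; Marques Alves and Svaiter; Bauschke et al.]\label{f:types}
\emph{(See \cite{SiNI,SiFive,MAS,BBWY2}, and \cite{SiFaces} for the last assertion.)}
For a maximally monotone operator $A$, the types (D), (NI) and (FP) are equivalent.
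They imply that $\inf_{\ba\in\gra A}r(\ba-w)=0$ for every $w\in Z$.
\end{fact}

\begin{fact}[Ekeland]\label{f:ek}
\emph{(See \cite{Ek}.)}
Let $h$ be continuous and bounded below on a complete metric space $(M,d)$, let
$\eta,R>0$, and let $h(a_0)\le\inf h+\eta$. Then there is $a\in M$ with $d(a,a_0)\le R$
and $h(a)\le h(b)+(\eta/R)\,d(a,b)$ for all $b\in M$.
\end{fact}

\begin{fact}[Helly]\label{f:helly}
\emph{(See \cite[Section~1.9]{Meg}.)}
Let $V$ be a Banach space, let $v^{**}\in V^{**}$, and let $F\subseteq V^*$ be finite.
Then some $v\in V$ with $\|v\|\le\|v^{**}\|+1$ agrees with $v^{**}$ on $F$.
\end{fact}

\begin{fact}[Rockafellar; Simons]\label{f:refl}
\emph{(See \cite{RoSum,RoVirt} and \cite[Theorem~44.1]{SiBook}.)}
Let $X$ be reflexive and let $A,B\colon X\To X^*$ be maximally monotone. Then
$\overline{\dom A}$ and $\overline{\ran A}$ are convex, and $A$ is of type (FPV). If
$\dom A\cap\inte\dom B\ne\varnothing$, then $A+B$ is maximally monotone.
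\end{fact}

If $z$ is monotonically related to a monotone subspace $W$, then $W+\RR z$ is monotone.
By Zorn's lemma, every monotone subspace of $Z$ (respectively $\Zt$) therefore lies in a
subspace that is maximal among all monotone subsets of $Z$ (respectively $\Zt$).

In the next two lemmas, $A$ is a monotone linear relation and $L=\gra A$. The first is
a standard consequence of Goldstine's theorem; compare \cite[Theorem~4.2]{MAS}.

\begin{lemma}\label{l:closure}
We have $\Lh=L^{\perp\perp}$, and this subspace is monotone.
\end{lemma}

\begin{proof}
Along bounded weak*$\times$strong convergent nets, both $q$ and $[\,\cdot,y]$, for
$y\in\Zt$, pass to the limit. Hence $q\ge0$ on $\Lh$ and $\Lh\subseteq L^{\perp\perp}$.

Conversely, let $z=(x^{**},x^*)\in L^{\perp\perp}$. Then $[z,\cdot\,]$ is an element of
$Z^{**}$ that vanishes on the annihilator of $L$. By Goldstine's theorem applied to $L$,
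some net in $C=\{\ba\in L\mid\|\ba\|\le\|z\|\}$ converges to $z$ in the
weak*$\times$weak topology. Let $O$ be a convex weak* neighbourhood of $x^{**}$. Then $x^*$
lies in the weak closure, hence in the norm closure, of the convex set
$\{a^*\mid(a,a^*)\in C,\ a\in O\}$. Therefore $z\in\Lh$.
\end{proof}

\begin{lemma}\label{l:Q}
The set $Y=\{z\in\Zt\mid Q(z)>-\infty\}$ is a subspace containing $L^\perp$, and there is
a symmetric bilinear form $\{\cdot,\cdot\}$ on $Y$ with the following properties.
\begin{enumerate}
\item\label{l:Q1} $Q(z)=\frac12\{z,z\}$ and $\{z,y\}=[z,y]$ for all $z\in Y$ and
$y\in L^\perp$.
\item\label{l:Q2} For each finite-dimensional subspace $E\subseteq Y$ there are linear
maps $T_n\colon E\to L^\perp$ such that $[T_nz,T_nz']\to\{z,z'\}$ for all $z,z'\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $[\cdot,\cdot]$ is positive semidefinite on $L$. Hence there are a Hilbert
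space $H$ and a linear map $j\colon L\to H$ with dense range such that
$(j\ba\,|\,j\bb)=[\ba,\bb]$. Note that $|j\ba|\le\|\ba\|$.

\ref{l:Q1}: The function $\ba\mapsto q(z-\ba)=q(z)-[z,\ba]+\frac12|j\ba|^2$ is bounded
below on $L$ if and only if $|[z,\ba]|\le c|j\ba|$ on $L$ for some $c$. Equivalently,
there is a (unique) $\pi z\in H$ with $[z,\ba]=(\pi z\,|\,j\ba)$ for all $\ba\in L$. In
that case $Q(z)=q(z)-\frac12|\pi z|^2$. So $Y$ is a subspace, $\pi$ is linear, and $\pi$
vanishes on $L^\perp$. Set $\{z,z'\}=[z,z']-(\pi z\,|\,\pi z')$.

\ref{l:Q2}: Given $z\in Y$, choose $\ba_n\in L$ with $\eps_n=|\pi z-j\ba_n|\to0$. Then
$|[z-\ba_n,\ba]|\le\eps_n\|\ba\|$ for $\ba\in L$. The Hahn--Banach theorem yields
$e_n\in\Zt$ with $\|e_n\|\le\eps_n$ and
\[
y_n=z-\ba_n-e_n\in L^\perp .
\]
Let $\ba_n',e_n',y_n'$ be associated with $z'\in Y$ in the same way. Since
$[y_n,\ba_n']=0=[\ba_n,y_n']$, we have
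$[\ba_n,e_n']=(j\ba_n\,|\,\pi z'-j\ba_n')\to0$ and
\[
[y_n,y_n']=[z-\ba_n-e_n,\,z'-e_n']\to[z,z']-(\pi z\,|\,\pi z').
\]
Make these choices for the vectors of a basis of $E$, and extend linearly.
\end{proof}

For a one-point index set, the next lemma is a classical criterion of James \cite{Ja}.
Related systems appear in \cite{DJ}.

\begin{lemma}\label{l:james}
Let $d=\dim X^{**}/X\ge1$ and $I=\{k\in\NN\mid k\le d\}$. There are $x_{k,i}\in X$ and
$f_{k,i}\in X^*$ $(k\in I,\ i\in\NN)$, bounded in $i$ for each $k$, such that
\[
\scal{x_{l,j}}{f_{k,i}}=\begin{cases}1,&\text{if $k=l$ and $i\le j$;}\\
0,&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
A biorthogonal system in $X^{**}/X$ gives $e_k\in X^{**}$ and $\psi_k\in X^{***}$ with
$\psi_k|_X=0$ and $\psi_k(e_l)=\delta_{kl}$. Enumerate $I\times\NN$ so that $(k,i)$ always
precedes $(k,i+1)$. At the step $(k,i)$, use Fact~\ref{f:helly} as follows.
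\begin{itemize}
\item If $i=1$, subtract from $e_k$ an element of $X$ so that $e_k$ vanishes on all the
functionals $f_{l,j}$ chosen earlier. This preserves biorthogonality.
\item Choose $f_{k,i}$ of norm at most $\|\psi_k\|+1$ that agrees with $\psi_k$ on all
earlier $x_{l,j}$, and on all $e_l$ for which the step $(l,1)$ has been reached.
\item Choose $x_{k,i}$ of norm at most $\|e_k\|+1$ that agrees with $e_k$ on $f_{k,i}$ and
on all earlier $f_{l,j}$.
\end{itemize}
Then $\scal{e_l}{f_{k,i}}=\delta_{kl}$ for all $k,l,i$. Hence $\scal{x_{l,j}}{f_{k,i}}$
is $0$ if $(l,j)$ precedes $(k,i)$, and is $\delta_{kl}$ otherwise.
\end{proof}

For the rest of this section, $X$ is nonreflexive. After reindexing,
Lemma~\ref{l:james} gives bounded sequences $(x_j)_{j\ge0}$ in $X$ and $(f_i)_{i\ge0}$ in
$X^*$ such that $\scal{x_j}{f_i}$ is $1$ for $i\le j$ and $0$ for $i>j$. Put
$K=\sup_j\|x_j\|$ and $p_i=f_i-f_{i+1}$, so that $\scal{x_j}{p_i}=\delta_{ij}$.

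\begin{lemma}\label{l:cone}
Let $y$ belong to the closed convex cone generated by $\{x_j\mid j\ge1\}$. Then
$y=\sum_{j\ge1}t_jx_j$ with $t_j\ge0$ and $\sum_jt_j<\infty$.
\end{lemma}

\begin{proof}
Let $y_m=\sum_{j\ge1} t_{m,j}x_j\to y$, where the sums are finite and $t_{m,j}\ge0$. Then
$t_{m,j}\to t_j:=\scal{y}{p_j}$. The sequence $(f_i)$ is bounded and eventually vanishes
at each $y_m$, so $\scal{y}{f_i}\to0$. Thus
$\sum_{j\ge1}t_j=\scal{y}{f_1}=\lim_m\sum_jt_{m,j}$. Nonnegative sequences that converge
coordinatewise, and whose sums converge to the sum of the limit, converge in $\ell^1$.
The result follows because $(x_j)$ is bounded.
\end{proof}

Let $\Delta$ be the set of probability vectors $(\sigma_i)_{i\ge0}$, and put
\[
\omega(\sigma,\tau)=\sum_{i,j\ge0}\sgn(i-j)\,\sigma_i\tau_j\qquad(\sigma,\tau\in\Delta).
\]
This is the form of Gossez's skew operator \cite{Go2}. It satisfies
$\omega(\sigma,\tau)=-\omega(\tau,\sigma)$ and $|\omega|\le1$. Fix a bijection
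$\nu\colon\NN\times\NN\to\NN$ and let $\cS=\Delta^{\NN}$. For
$\alpha=(\alpha_n)_{n\in\NN}$ and $\beta$ in $\cS$, and for $N\in\NN$, define
\begin{gather*}
u(\alpha)=\sum_{n\ge1}8^{-n}\sum_{i\ge1}\alpha_{n,i}\,x_{\nu(n,i)},\qquad
\varphi_N(\alpha,\beta)=\sum_{n=1}^N4^{-n}\omega(\alpha_n,\beta_n),\\
G_N=\big\{(u(\alpha),u^*)\in Z\mid\alpha\in\cS,\ \
\scal{u(\beta)-u(\alpha)}{u^*}\le\varphi_N(\alpha,\beta)\ \ \forall\beta\in\cS\big\}.
\end{gather*}
Since $p_0$ vanishes on $u(\cS)$, the set $G_N$ is invariant under translation by
$\{0\}\times\RR p_0$.

\begin{lemma}\label{l:G}
The sets $G_N$ have the following properties.
\begin{enumerate}
\item\label{l:G1} Each $G_N$ is monotone. If $N<N'$, $g\in G_N$ and $g'\in G_{N'}$, then
$q(g-g')\ge-4^{-N}$.
\item\label{l:G2} The domain of $G_N$ contains $0$. The range of $G_1$ contains
$\pm2(p_{\nu(1,1)}-p_{\nu(1,2)})$.
\item\label{l:G3} Let $(y,y^*)\in Z$ and $\eta\ge0$. If $\scal{y-u}{y^*-u^*}\ge-\eta$ for
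all $(u,u^*)\in G_N$, then
\[
4^{-m}\le\eta+2K\,8^{-m}\|y^*\|\qquad(1\le m\le N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{l:G1}: Let $N\le N'$, and let $g\in G_N$ and $g'\in G_{N'}$ correspond to $\alpha$
and $\alpha'$. Adding the two defining inequalities gives
\[
q(g-g')\ge-\varphi_N(\alpha,\alpha')-\varphi_{N'}(\alpha',\alpha)
=\sum_{N<n\le N'}4^{-n}\omega(\alpha_n,\alpha_n'),
\]
and both assertions follow.

\ref{l:G2}: Call $\alpha\in\cS$ \emph{finite} if $\alpha_{n,i}\ne0$ for only finitely many
$(n,i)\in\NN\times\NN$. Fix a finite $\alpha$ and put
$c_{n,j}=\sum_{i\ge0}\sgn(i-j)\alpha_{n,i}\in[-1,1]$. Since $\varphi_N(\alpha,\alpha)=0$ and
$\sum_{j\ge0}(\beta_{n,j}-\alpha_{n,j})=0$, we have
\[
\varphi_N(\alpha,\beta)
=\sum_{n\le N}4^{-n}\sum_{j\ge1}(c_{n,j}-c_{n,0})(\beta_{n,j}-\alpha_{n,j})
=\sum_{k\ge1}\gamma_k\scal{u(\beta)-u(\alpha)}{p_k}.
\]
Here $\gamma_{\nu(n,j)}$ is $2^n(c_{n,j}-c_{n,0})$ for $n\le N$ and $0$ for $n>N$. Thus
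$|\gamma_k|\le\Gamma:=2^{N+1}$. Set $u_J^*=\sum_{1\le k<J}\gamma_kp_k-\Gamma f_J$. If $J$ is
so large that $\scal{u(\alpha)}{p_k}=0$ for all $k\ge J$, then
\[
\scal{u(\beta)-u(\alpha)}{u_J^*}
=\varphi_N(\alpha,\beta)-\sum_{k\ge J}(\gamma_k+\Gamma)\scal{u(\beta)}{p_k}.
\]
The last sum is nonnegative and tends to $0$ as $J\to\infty$. Hence
\begin{equation}\label{e:uJ}
\begin{gathered}
(u(\alpha),u_J^*)\in G_N\quad\text{for all large }J,\\
\lim_{J\to\infty}\scal{u(\beta)-u(\alpha)}{u_J^*}=\varphi_N(\alpha,\beta)
\quad\text{for all }\beta\in\cS.
\end{gathered}
\end{equation}
In particular, $0$ is in the domain of $G_N$.

Next, let $\{i,i'\}=\{1,2\}$, let $v^*=2(p_{\nu(1,i)}-p_{\nu(1,i')})$, and take any
$\alpha$ for which $\alpha_1$ is the unit mass at $i$. Then, for all $\beta\in\cS$,
\[
\scal{u(\beta)-u(\alpha)}{v^*}=\tfrac14(\beta_{1,i}-\beta_{1,i'}-1)
\le-\tfrac14(1-\beta_{1,i})\le\varphi_1(\alpha,\beta).
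\]
So $(u(\alpha),v^*)\in G_1$.

\ref{l:G3}: We first show that $y\in u(\cS)$. Suppose that $\alpha$ is finite and that
$v^*\in X^*$ attains its maximum over $u(\cS)$ at $u(\alpha)$. By \eqref{e:uJ}, for a
fixed large $J$ we have $(u(\alpha),u_J^*+tv^*)\in G_N$ for all $t\ge0$. Letting
$t\to\infty$ in the hypothesis gives
\begin{equation}\label{e:normal}
\scal{y-u(\alpha)}{v^*}\le0.
\end{equation}
Taking $u(\alpha)=0$, we see that every functional that is nonpositive on
$\{x_j\mid j\ge1\}$ is nonpositive at $y$. By separation and Lemma~\ref{l:cone},
$y=\sum_{j\ge1}t_jx_j$ with $t_j\ge0$ summable. Now apply \eqref{e:normal} with
$u(\alpha)=8^{-n}x_{\nu(n,1)}$ and $v^*=\sum_{i=1}^lp_{\nu(n,i)}$, and let $l\to\infty$.
This gives $\sum_it_{\nu(n,i)}\le8^{-n}$ for every $n$. Hence $y=u(\beta)$ for some
$\beta\in\cS$.

By the hypothesis and \eqref{e:uJ}, every finite $\alpha$ satisfies
\begin{equation}\label{e:game}
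\varphi_N(\alpha,\beta)\le\eta+\scal{u(\beta)-u(\alpha)}{y^*}.
\end{equation}
An arbitrary $\alpha\in\cS$ becomes finite when each mass $\alpha_{n,i}$ with
$\nu(n,i)>k$ is moved to $\alpha_{n,0}$, and both sides of \eqref{e:game} converge as
$k\to\infty$. So \eqref{e:game} holds for all $\alpha\in\cS$. Given $m\le N$, let
$\alpha_n=\beta_n$ for $n\ne m$, and let $\alpha_m$ be the unit mass at $i$. Then
$\|u(\beta)-u(\alpha)\|\le2K8^{-m}$, while
\[
\varphi_N(\alpha,\beta)=4^{-m}\sum_{j\ge0}\sgn(i-j)\beta_{m,j}\to4^{-m}
\qquad\text{as }i\to\infty.\qedhere
\]
\end{proof}

\section{Main results}\label{s:main}

\begin{theorem}\label{t:nonlinear}
For a maximally monotone operator $A\colon X\To X^*$, linear or not, the following
conditions are equivalent.
\begin{enumerate}
\item\label{n1} $A$ is of type (D).
\item\label{n2} $A$ is of type (NI).
\item\label{n3} $A$ is of type (FP).
\item\label{n4} There is $c\ge0$ such that, for all $\ba\in\gra A$ and $\eps\ge0$,
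\[
\scal{x^{**}}{x^*}\ge-c\,\eps\,\|(x^{**},x^*)\|
\qquad\forall(x^{**},x^*)\in\gra D^*_\eps A(\ba).
\]
\item\label{n5} Condition \ref{n4} holds with $c=5$.
\end{enumerate}
If $A$ is a linear relation, then \ref{n4} holds if and only if $A^*$ is monotone.
\end{theorem}

\begin{proof}
The first three conditions are equivalent by Fact~\ref{f:types}, and
\ref{n5} implies \ref{n4}. The inequality in \ref{n4} says that $q(z)\le c\eps\|z\|$ for
all $z\in\cN_\eps(\ba)$.

``\ref{n2}$\Rightarrow$\ref{n5}'': After translating the graph, we may assume that
$\ba=0$. Let $z=(x^{**},x^*)\in\cN_\eps(0)$ with $q(z)>0$, and let $0<2\eta<q(z)$. Choose
$v^*\in X^*$ with $\|v^*\|\le\|x^{**}\|$ and $\scal{x^{**}}{v^*}\ge\|x^{**}\|^2-\eta$. Then
$w=(0,x^*+v^*)\in Z$ satisfies $r(z-w)\le\eta$ and $\|w\|\le\sqrt2\|z\|$.

For each $t>0$, Fact~\ref{f:types} provides $\bb\in\gra A$ with $r(\bb-tw)\le\eta t^2$.
By \eqref{e:qr}, $q(tz-\bb)\le2\eta t^2$. Since $q(\bb)\ge0$ by monotonicity, it follows
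that
\begin{equation}\label{e:lower}
[z,\bb]\ge t\big(q(z)-2\eta\big)>0.
\end{equation}
As $q(w)=0$, we also have $q(\bb-tw)=q(\bb)-t[\bb-tw,w]\ge-t\|\bb-tw\|\,\|w\|$. Thus
\[
\tfrac12\|\bb-tw\|^2\le\eta t^2+t\|\bb-tw\|\,\|w\|,
\]
which gives $\|\bb-tw\|\le t(2\|w\|+\sqrt{2\eta})$. Therefore
\begin{equation}\label{e:upper}
\|\bb\|\le t\big(3\|w\|+\sqrt{2\eta}\big)\le t\big(5\|z\|+\sqrt{2\eta}\big).
\end{equation}
Letting $t\downarrow0$ in \eqref{e:lower} and \eqref{e:upper}, we obtain
$q(z)-2\eta\le\eps(5\|z\|+\sqrt{2\eta})$. Now let $\eta\downarrow0$.

``\ref{n4}$\Rightarrow$\ref{n2}'': Assume that $Q(z)>0$ for some $z\in\Zt$, and let
$\eta>0$. Choose $\ba_0\in\gra A$ with $q(z-\ba_0)\le Q(z)+\eta$. Put $R=\|z-\ba_0\|>0$ and
$\eps=\eta/R$. Since $\gra A$ is closed, Fact~\ref{f:ek} yields $\ba\in\gra A$ with
$\|z-\ba\|\le2R$ and $q(z-\ba)\le q(z-\bb)+\eps\|\bb-\ba\|$ for all $\bb\in\gra A$.
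Expanding $q(z-\bb)$ gives
\[
[z-\ba,\bb-\ba]\le\eps\|\bb-\ba\|+q(\bb-\ba)\le\eps\|\bb-\ba\|+\tfrac12\|\bb-\ba\|^2 .
\]
So $z-\ba\in\cN_\eps(\ba)$, and $Q(z)\le q(z-\ba)\le c\eps\|z-\ba\|\le2c\eta$. This is
false for small $\eta$.

Finally, let $A$ be a linear relation with graph $L$. The case $\eps=0$ of \ref{n4} is
monotonicity of $A^*$. Conversely, suppose that $q\le0$ on $L^\perp$, and let
$z\in\cN_\eps(\ba)$. Then $z=y+e$ with $y\in L^\perp$ and $\|e\|\le\eps$. If
$\eps\le\|z\|$, then $q(z)=q(y)+[z,e]-q(e)\le\frac32\eps\|z\|$. Otherwise
$q(z)\le\frac12\|z\|^2\le\frac12\eps\|z\|$.
\end{proof}

\begin{theorem}\label{t:index}
Let $A\colon X\To X^*$ be a monotone linear relation with graph $L$.
\begin{enumerate}
\item\label{i1} \emph{(Defect in (NI).)} $\ind\{z\in\Zt\mid Q(z)>0\}=\kappa(A)$.
\item\label{i2} \emph{(Defect in (D).)} $\dim(W/\Lh)=\kappa(A)$ for every subspace
$W\supseteq\Lh$ that is maximally monotone in $\Zt$.
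\item\label{i3} \emph{(Defect in (FP).)} If $A$ is maximally monotone, then
\[
\ind\{w\in Z\mid w\text{ violates (FP)}\}=\kappa(A).
\]
\item\label{i4} If $A$ is maximally monotone, then $\kappa(A)\le\dim X^{**}/X$. On every
Banach space $X$, equality holds for some maximally monotone linear relation.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\kappa=\kappa(A)$, and keep the notation of Lemma~\ref{l:Q}. Call a
finite-dimensional subspace $P\subseteq L^\perp$ \emph{positive} if $q$ is positive
definite on it. Thus $\kappa$ is the supremum of the dimensions of positive subspaces.

\ref{i1}: Since $Q=q$ on $L^\perp$, the left side is at least $\kappa$. Conversely, let
$Q$ be positive definite on a finite-dimensional subspace $E$. By
Lemma~\ref{l:Q}\ref{l:Q2}, $q\circ T_n$ is positive definite on $E$ for large $n$. Then
$T_nE$ is a positive subspace of the same dimension as $E$.

\ref{i2}: Let $P$ be positive. By Lemma~\ref{l:closure}, $P\subseteq\Lh^\perp$. If
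$\dim(W/\Lh)<\dim P$, then some nonzero $y\in P$ lies in $W^\perp$. This $y$ is
monotonically related to $W$, so $y\in W$ and $2q(y)=[y,y]=0$, which is absurd. Hence
$\dim(W/\Lh)\ge\kappa$.

For the reverse inequality we may assume that $\kappa<\infty$. Take a positive $P$ of
dimension $\kappa$, and put $Y_1=Y\cap P^\perp$. By Lemma~\ref{l:Q}\ref{l:Q1},
$Y=P\oplus Y_1$, and this sum is orthogonal for $\{\cdot,\cdot\}$. By \ref{i1}, $Q\le0$
on $Y_1$. On the other hand, $Q\ge0$ on $W$, because $W$ is monotone and contains $L$.
Every $z\in W\cap P^\perp$ therefore lies in $Y_1$ and satisfies $Q(z)=0$. The
Cauchy--Schwarz inequality for $-Q$ on $Y_1$ gives $\{z,Y_1\}=0$, whence $\{z,Y\}=0$. In
particular, $z\in L^{\perp\perp}=\Lh$. So $\Lh$ contains $W\cap P^\perp$, which has
codimension at most $\kappa$ in $W$.

\ref{i3}, ``$\ge$'': Let $P$ be positive, and let $F$ be its projection onto $X^*$. Since
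$\dim F<\infty$, there is a linear map $S\colon X^{**}\to X$ such that $Sx^{**}$ agrees
with $x^{**}$ on $F$. For nonzero $z=(x^{**},x^*)\in P$, put $w=(Sx^{**},x^*)$. Then
$[z,w]=2q(z)>0$, so $w\notin L$; in particular, the linear map $z\mapsto w$ is injective.
For $\ba=(a,a^*)\in L$, we have
\[
q(w-\ba)=q(z-\ba)+\scal{Sx^{**}-x^{**}}{x^*-a^*}\ge q(z)+\scal{x^{**}-Sx^{**}}{a^*}.
\]
The open convex set $U=\{u^*\mid q(z)+\scal{x^{**}-Sx^{**}}{u^*}>0\}$ contains $x^*$ and
$0\in\ran A$. Thus $w$ violates (FP).

\ref{i3}, ``$\le$'': Let $w=(x,x^*)$ violate (FP), with the set $U$. We claim that
\begin{equation}\label{e:lift}
Q(x^{**},x^*)>0\quad\text{for some }x^{**}\in X^{**}.
\end{equation}
The function $q(w-\cdot)$ is convex on $L$. Hence the set
$\{(a^*,t)\mid\ba=(a,a^*)\in L,\ t>q(w-\ba)\}$ is convex, and it is disjoint from the open
convex set $U\times\left]-\infty,0\right[$. A separating hyperplane cannot be vertical,
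because $U$ meets $\ran A$. So there are $v^{**}\in X^{**}$ and $\lambda\in\RR$ such that
\[
\scal{v^{**}}{u^*}\le\lambda\le\scal{v^{**}}{a^*}+q(w-\ba)
\qquad\forall u^*\in U,\ \forall\ba=(a,a^*)\in L.
\]
The second inequality says that $Q(x-v^{**},x^*)\ge\lambda-\scal{v^{**}}{x^*}$. If
$v^{**}=0$, then $Q(w)\ge\lambda\ge0$, and maximality gives $w\in L$, a contradiction.
Hence $v^{**}\ne0$. As $U$ is open, $\scal{v^{**}}{x^*}<\lambda$, and \eqref{e:lift} follows.

Now let $E\subseteq Z$ be a finite-dimensional subspace all of whose nonzero points
violate (FP). Put $Y_0=Y\cap(X^{**}\times\{0\})$, and note that $Q\le q=0$ on $Y_0$.
Applying \eqref{e:lift} to a basis of $E$, we obtain a linear map $T\colon E\to Y$ that
preserves the $X^*$-component. By \eqref{e:lift} again, for each unit vector $w\in E$
there is $v\in Y_0$ with $Q(Tw+v)>0$. By compactness, there are $v_1,\dots,v_k\in Y_0$
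and $\gamma>0$ such that $\max_iQ(Tw+v_i)\ge\gamma$ for all unit vectors $w\in E$.

Give the span $V$ of the $v_i$ a Euclidean norm $|\cdot|$ with $|v_i|^2<\gamma$ for all
$i$. The function
\[
V\ni v\mapsto Q(Tw+v)-|v|^2=Q(Tw)+\{Tw,v\}+\big(Q(v)-|v|^2\big)
\]
has a negative definite quadratic part. It therefore has a unique maximizer $T'w$, which
depends linearly on $w$. The maximum is positive for unit vectors $w$. Hence
$Q((T+T')w)>0$ for all nonzero $w\in E$, and \ref{i1} gives $\dim E\le\kappa$.

\ref{i4}: Let $P$ be positive and $y\in P\cap Z$. Then $y$ is monotonically related to
$L$, so $y\in L\cap L^\perp$, $q(y)=0$ and $y=0$. Thus
$\dim P\le\dim\Zt/Z=\dim X^{**}/X$.

To show that the bound is attained, we may assume that $X$ is nonreflexive. With the
system of Lemma~\ref{l:james}, put
\[
g_{k,i}=f_{k,1}-f_{k,i}-f_{k,i+1},\qquad\bb_{k,i}=(x_{k,i},g_{k,i}).
\]
Then $\scal{x_{l,j}}{g_{k,i}}=\delta_{kl}\sgn(i-j)$, so $q$ vanishes on the span of the
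$\bb_{k,i}$. Let $A$ be any maximally monotone linear relation whose graph $L$ contains
this span. For $\ba\in L$ and all $t\in\RR$ we have
$0\le q(\ba+t\bb_{k,i})=q(\ba)+t[\bb_{k,i},\ba]$. Hence $[\bb_{k,i},\ba]=0$.

Let $z_k=(x_k^{**},x_k^*)$ be the weak*$\times$weak* limit of the bounded sequence
$(\bb_{k,i})_{i\in\NN}$ along a free ultrafilter. Since $L\subseteq X\times X^*$, the
last equality passes to the limit, and $z_k\in L^\perp$. Moreover,
\[
\scal{x_l^{**}}{x_k^*}=\lim_j\lim_i\delta_{kl}\sgn(i-j)=\delta_{kl}.
\]
So $q(\sum_kt_kz_k)=\sum_kt_k^2$ for all finite sums, and $\kappa(A)\ge\dim X^{**}/X$.
\end{proof}

\begin{theorem}\label{t:reflexive}
For a real Banach space $X$, the following conditions are equivalent.
\begin{enumerate}
\item\label{r1} $X$ is reflexive.
\item\label{r2} Every maximally monotone linear relation on $X$ has a monotone adjoint.
\item\label{r3} Every maximally monotone operator on $X$ is of type (D).
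\item\label{r4} $\overline{\ran A}$ is convex for every maximally monotone $A$.
\item\label{r5} $\overline{\dom A}$ is convex for every maximally monotone $A$.
\item\label{r6} Every maximally monotone operator on $X$ is of type (FPV).
\item\label{r7} $A+B$ is maximally monotone whenever $A$ and $B$ are maximally monotone
and $\dom A\cap\inte\dom B\ne\varnothing$.
\item\label{r8} $A+\scal{\cdot}{p}p$ is maximally monotone for every maximally monotone
$A$ and every $p\in X^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \ref{r1} implies \ref{r3} by definition, and it implies \ref{r4}--\ref{r7} by
Fact~\ref{f:refl}. Theorem~\ref{t:nonlinear} gives \ref{r3}$\Rightarrow$\ref{r2}, and
Theorem~\ref{t:index}\ref{i4} gives \ref{r2}$\Rightarrow$\ref{r1}. Also
\ref{r7}$\Rightarrow$\ref{r8}, since a continuous monotone linear operator on $X$ is
maximally monotone. It therefore suffices to assume that $X$ is nonreflexive and to
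refute \ref{r4}, \ref{r5}, \ref{r6} and \ref{r8}. We use the notation of Lemma~\ref{l:G}.

\emph{Failure of \ref{r4}.} Let $A$ be a maximally monotone extension of $G_1$.
Lemma~\ref{l:G}\ref{l:G3}, with $m=N=1$ and $\eta=0$, shows that $\|y^*\|\ge1/K$ for all
$y^*\in\ran A$. By Lemma~\ref{l:G}\ref{l:G2}, $0$ is the midpoint of two points of
$\ran A$.

\emph{Failure of \ref{r5}.} Put $\sigma_N=2^{1-N}$ and $s_N=1+\sigma_N$. Define
\[
M=\bigcup_{N\in\NN}\ \bigcup_{\theta=\pm1}
\big\{(\theta s_Nx_0+u,\,u^*)\mid(u,u^*)\in G_N,\ \scal{x_0}{u^*}=\theta\sigma_N\big\}.
\]
Take two points of $M$, with data $(N,\theta,u,u^*)$ and $(N',\theta',v,v^*)$, where
$N\le N'$. The value of $q$ at their difference is
\[
(\theta s_N-\theta's_{N'})(\theta\sigma_N-\theta'\sigma_{N'})+\scal{u-v}{u^*-v^*}.
\]
If $N=N'$, both terms are nonnegative. If $N<N'$, the first term is at least
$(\sigma_N-\sigma_{N'})^2\ge4^{-N}$, and the second is at least $-4^{-N}$ by
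Lemma~\ref{l:G}\ref{l:G1}. So $M$ is monotone. Let $A$ be a maximally monotone extension
of $M$. We claim that
\begin{equation}\label{e:gap}
|\scal{x}{p_0}|>1\qquad\forall x\in\dom A.
\end{equation}

Suppose instead that $(x,y^*)\in\gra A$ and that $s=\scal{x}{p_0}\in[-1,1]$. Put
$y=x-sx_0$ and $\tau=\scal{x_0}{y^*}$, and choose $\theta=\pm1$ with $\theta\tau\ge0$. Let
$N\in\NN$ and $(u,u^*)\in G_N$. Since $\scal{y-u}{p_0}=0$, we can add a multiple of $p_0$
to $u^*$ so that $\scal{x_0}{u^*}=\theta\sigma_N$, without changing
$\scal{y-u}{y^*-u^*}$. Monotonicity of $A$ then gives
\[
0\le(s_N-\theta s)(\sigma_N-\theta\tau)+\scal{y-u}{y^*-u^*}
\le3\sigma_N+\scal{y-u}{y^*-u^*},
\]
because $0<s_N-\theta s\le3$. By Lemma~\ref{l:G}\ref{l:G3},
\[
4^{-m}\le3\sigma_N+2K\,8^{-m}\|y^*\|\qquad\text{whenever }m\le N.
\]
Letting $N\to\infty$, we find that $2K\|y^*\|\ge2^m$ for every $m$. This is impossible, so
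\eqref{e:gap} holds.

By Lemma~\ref{l:G}\ref{l:G2}, there is $(0,v^*)\in G_1$, and we may arrange that
$\scal{x_0}{v^*}=0$. Then
\begin{equation}\label{e:two}
(2x_0,\,v^*+p_0)\in\gra A\quad\text{and}\quad(-2x_0,\,v^*-p_0)\in\gra A.
\end{equation}
Thus $\pm2x_0\in\dom A$, whereas $0\notin\overline{\dom A}$ by \eqref{e:gap}.

\emph{Failure of \ref{r6} and \ref{r8}.} Keep the same operator $A$. Averaging the
monotonicity inequalities between $(a,a^*)\in\gra A$ and the two points in \eqref{e:two},
we get
\[
\scal{a}{a^*-v^*}\ge-2\qquad\forall(a,a^*)\in\gra A.
\]
Together with \eqref{e:gap}, this shows that $(0,v^*)$ is monotonically related to the
graph of $A+2\scal{\cdot}{p_0}p_0$. It also shows that $(0,v^*-2p_0)$ is monotonically
related to $\gra A\cap(U\times X^*)$, where $U=\{x\mid\scal{x}{p_0}>-1\}$ contains $0$ and
$2x_0\in\dom A$. Since $0\notin\dom A$, both \ref{r8} and \ref{r6} fail.
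\end{proof}

\begin{remark}
We comment on the relation to earlier work and on the limits of the results.
\begin{enumerate}
\item The theorem of Bauschke, Borwein, Wang and Yao \cite[Theorem~3.1]{BBWY1} is the
linear case of Theorem~\ref{t:nonlinear}. It is also the case $\kappa(A)=0$ of
Theorem~\ref{t:index}, whose proof does not use Fact~\ref{f:types}. In
Theorem~\ref{t:nonlinear}, only \ref{n4} and \ref{n5} are new.

\item Theorem~\ref{t:index}\ref{i2} also contains the Br\'ezis--Browder theorem of
\cite{BBWY3}. Indeed, a point that is monotonically related to $L$ is monotonically
related to $\Lh$, so it lies in some $W$. If $\kappa(A)=0$, then $W=\Lh$; and if $L$ is
closed, then $\Lh\cap Z=L$. Counting squares is a standard method in indefinite inner
product spaces \cite{Bog}. Linear extensions in finite dimensions are studied in \cite{WY}.

\item In Theorem~\ref{t:nonlinear}, maximality cannot be weakened to closedness of the
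graph. Let $X=\ell^1$ and $\gra A=\{x\mid\|x\|\ge1\}\times\{0\}$, which is closed and
monotone but not maximal. If $\|x\|\ge1$, $\|h\|=1$ and $t>0$, then
$\|x+th\pm2te_k\|\ge1$ for all large $k$, where the $e_k$ are the unit vectors. Testing
with these points shows that $\|x^*\|\le3\eps$ whenever $(x^{**},x^*)$ is an
$\eps$-normal. So condition \ref{n5} of that theorem holds.

\item The matrix $\sgn(i-j)$, and the first example of a nonconvex closed range, are due
to Gossez \cite{Go2,Go3}. The idea of coupling countably many triangular blocks to a
scalar variable with two branches is due to Yang \cite{Yang}, and our coupling is close
to that of Bo\c{t} \cite{Bot}. Their constructions use the structure of $c_0$. What
makes ours available in every nonreflexive space is the restriction to simplices: on the
positive cone, Lemma~\ref{l:cone} recovers $\ell^1$ coordinates, and \eqref{e:uJ}
supplies the required functionals.

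\item The constant $5$ is not optimized. We do not know whether $\eps=0$ suffices in
Theorem~\ref{t:nonlinear}\ref{n4} on an arbitrary Banach space, nor whether every
integer between $0$ and $\dim X^{**}/X$ occurs as $\kappa(A)$ for a maximally monotone
linear relation.
\end{enumerate}
\end{remark}

To finish, we compute the defects of the classical counterexample.

\begin{example}
Let $X=\ell^1$, and let $(Gx)_n=\sum_{i>n}x_i-\sum_{i<n}x_i$ be Gossez's operator
\cite{Go2}. It is skew and continuous, hence maximally monotone. Write
$x^{**}\in(\ell^\infty)^*$ as $x+\mu$, where $x\in\ell^1$ and $\mu$ vanishes on $c_0$. Put
$\mathbf 1=(1,1,\dots)$ and $s=\scal{\mu}{\mathbf 1}$. Since
$\lim_n(Gy)_n=-\scal{y}{\mathbf 1}$ for all $y\in\ell^1$, we obtain
\[
G^*x^{**}=-Gx-s\mathbf 1\qquad\text{and}\qquad\scal{x^{**}}{G^*x^{**}}=-s^2 .
\]
Thus $\kappa(G)=1$. By Theorem~\ref{t:index}, $G$ misses each of (D), (NI) and (FP) by
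exactly one dimension. The direct sum of $n$ copies of $G$ misses them by exactly $n$.
In contrast, on the James space, which has codimension one in its bidual, no maximally
monotone linear relation misses them by more than one dimension. By
Theorem~\ref{t:reflexive}, the sum theorem nevertheless fails on that space.
\end{example}

\end{document}
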